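# Totally 2-closed groups with trivial Fitting subgroup: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arezoomand, Iranmanesh, Praeger and Tracey stated that exactly 47 nontrivial finite groups with trivial Fitting subgroup are totally 2-closed, six of them simple. We show that this is false: the Lyons group and the Janko group $J_4$ are not totally 2-closed. We give a short proof of the corrected classification, which has 11 groups, four of them simple. The main new tool is Clifford's theorem, which lets us treat all faithful actions of all these groups at once.

## 1. Introduction

The *orbitals* of $G\le \mathrm{Sym}(\Omega)$ are its orbits on $\Omega\times\Omega$. The *2-closure* $G^{(2)}$ is the group of permutations preserving every orbital [17]. A finite group is *totally 2-closed* if it equals its 2-closure in every faithful action.

### Previous results

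Abdollahi and Arezoomand [1] classified the nilpotent totally 2-closed groups. With Tracey [2], they showed that there are no other soluble ones.

The main theorem of Arezoomand, Iranmanesh, Praeger and Tracey [3, Theorems 1.1 and 1.2] concerns nontrivial groups with trivial Fitting subgroup. It asserts that the totally 2-closed ones are the direct products of distinct members of
$$\{J_1,\ J_3,\ J_4,\ \mathrm{Ly},\ \mathrm{Th},\ \mathbb M\}$$
that do not use both Th and the Monster $\mathbb M$. This list of six simple groups was still being quoted in August 2026 [9]. I know of no other proof and no earlier correction.

The proof in [3] first reduces to transitive actions. It then descends through chains of subgroups of each sporadic group, using GAP and Magma, and treats direct products by a further case analysis.

### What is new

**The theorem of [3] cannot be proved as stated, because it is false.**

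**Theorem A.** *The action of* Ly *on the cosets of $3.\mathrm{McL}$, and the action of $J_4$ on the cosets of $2^{1+12}.3.M_{22}$, are not 2-closed.*

We prove the corrected classification in both directions.

**Theorem B.** *A nontrivial finite group with trivial Fitting subgroup is totally 2-closed if and only if it is a direct product of distinct members of $\{J_1,J_3,\mathrm{Th}\}$ or of distinct members of $\{J_1,J_3,\mathbb M\}$. There are exactly 11 such groups.*

The proof that these groups are totally 2-closed (Sections 3 and 4) is new. Their irreducible complex representations are all primitive, so a larger 2-closure would have a nontrivial central element. That element would give a coset, not containing 1, that meets all its conjugates. A short induction excludes such cosets. There is no descent through subgroup chains, and no separate argument for intransitive actions or direct products.

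For the converse (Sections 5 and 6), the Bruhat decomposition handles the groups of Lie type without using the classification of their factorisations.

No new machine computation is used. We use the classification of finite simple groups and published data on sporadic groups, some of it originally obtained by computer. No result of [3] is assumed. The elementary ideas taken from it are credited and reproved in Section 5.

Notation and unattributed facts about particular simple groups are from the Atlas [8]. Numbering in [3] and [4] refers to the arXiv versions.

## 2. Two standard facts

It suffices to consider finite sets $\Omega$. Indeed, if the finite group $G$ is 2-closed on every faithful finite union of orbits, then each $x\in G^{(2)}$ agrees with one and the same element of $G$ on all these unions.

**Lemma 2.1.** *Let $G\le\mathrm{Sym}(\Omega)$ and $X=G^{(2)}$.*

*(a) $X$ preserves every $G$-orbit and every $G$-invariant partition. If $\Sigma,\Sigma'$ are block systems on $G$-orbits, then $X$ and $G$ have the same orbits on $\Sigma\times\Sigma'$.*

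*(b) Every endomorphism of $\mathbb C\Omega$ that commutes with $G$ commutes with $X$. In particular, every $G$-submodule of $\mathbb C\Omega$ is an $X$-submodule.*

*Proof.* Part (a) holds because a $G$-invariant binary relation is a union of orbitals. For (b), the commutant of $G$ is spanned by the adjacency matrices of the orbitals, and every submodule is the image of a projection in the commutant. ∎

## 3. The four simple groups

In this section $T$ is $J_1$, $J_3$, Th or $\mathbb M$. We use the following published results.

**(F1)** $T$ is not a product of two proper subgroups [15, Theorem C].

**(F2)** In every primitive action, $T^{(2)}$ is almost simple with socle $T$ [14, Theorem 1].

**(F3)** [6, Tables 1 and 2] If $M$ is maximal in $T$, then $M\cap M^s=1$ for some $s\in T$, unless $(T,M)$ is one of
$$(J_1,L_2(11)),\quad (J_3,L_2(16){:}2),\quad (\mathrm{Th},2^5.L_5(2)),\quad (\mathrm{Th},{}^3D_4(2){:}3),\quad (\mathbb M,2.\mathbb B).$$
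A faithful primitive action of $J_3{:}2$ has a trivial two-point stabiliser unless its point stabiliser is $L_2(16){:}4$ or $(3\times M_{10}){:}2$.

**(F4)** The five exceptional actions have the following properties [8; 12, Lemma 2.20.1; 16].

| $T$ | $M$ | Property |
|---|---|---|
| $J_1$ | $L_2(11)$ | There are two-point stabilisers of orders 5 and 6. |
| $J_3$ | $L_2(16){:}2$ | The subdegrees are 1, 85, 120, 510, 680, 1360, 1360, 2040. |
| Th | $2^5.L_5(2)$ | The orders of the two-point stabilisers have greatest common divisor 1. |
| Th | ${}^3D_4(2){:}3$ | There is a two-point stabiliser $S_3$. |
| $\mathbb M$ | $2.\mathbb B=C_T(z)$ | Some conjugate $z'$ of $z$ has $\langle z,z'\rangle\cong S_3$ and $C_T(z,z')\cong\mathrm{Th}$. |

**Lemma 3.1.** *Every maximal subgroup $M$ of $T$ satisfies one of the following.*

*(a) For each prime $p$ there is $s\in T$ with $p\nmid|M\cap M^s|$. Moreover, $|T:M|$ exceeds every irreducible character degree of $T$.*

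*(b) $M'$ is nonabelian simple, and there is $s\in T$ that centralises $D=M\cap M^s$, where $S_3\cong D\le M'$.*

*(c) $T=\mathbb M$, and there is $s\in T$ that centralises $D=M\cap M^s\cong\mathrm{Th}$.*

*Proof.* If $M\cap M^s=1$ for some $s$, then $|T:M|^2>|T|$, so (a) holds. It also holds for $L_2(11)$ and $2^5.L_5(2)$. Their indices are 266 and 283599225, while the largest character degrees of $J_1$ and Th are 209 and 190373976.

For $2.\mathbb B$, the third involution $s$ of $\langle z,z'\rangle$ gives (c).

For ${}^3D_4(2){:}3$, the stabiliser $D\cong S_3$ lies in $M'$. Its suborbit contains 105670656 of the 143127000 points, so it is self-paired. An element $s$ interchanging the two points normalises $D$. Every automorphism of $S_3$ is inner, so after multiplying $s$ by an element of $D$ we obtain (b).

Finally, let $M=L_2(16){:}2$ and $D=L_2(2)<M'$. Then $C_M(D)$ has order 2. An element $u\in D$ of order 3 commutes with an element of order 5, so it is in class $3A$. Thus $C_T(u)=3\times A_6$ and $N_T(\langle u\rangle)/\langle u\rangle=\mathrm{PGL}_2(9)$. An involution of $D$ maps into $\mathrm{PGL}_2(9)\setminus A_6$, so $C_T(D)$ is dihedral of order 10.

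Choose an involution $s\in C_T(D)\setminus M$, and put $E=M\cap M^s\ge D$. Then
$$C_E(D)=C_M(D)\cap C_M(D)^s=1.$$
The subdegrees show that $5\nmid|E|$. Every subgroup of $L_2(16)$ properly containing $D$ has order divisible by 5, so $E\cap M'=D$. Hence $D\trianglelefteq E$ and $E=D\times C_E(D)=D$. This gives (b). ∎

**Lemma 3.2.** *Every primitive action of $T$ is 2-closed.*

*Proof.* Only $J_3$ has outer automorphisms. By (F2), we may therefore suppose that $T=J_3$ and $T^{(2)}=J_3{:}2$. Let $L$ be a point stabiliser in $J_3{:}2$, and put $\Theta=L\setminus T$.

Since the two groups have the same orbitals, no $L\cap L^g$ lies in $T$. Hence $\Theta\cap\Theta^g$ contains a 2-element for every $g$. By (F3), there are two possibilities for $L$.

If $L=L_2(16){:}4$, the permutation character of $T$ contains the two characters of degree 323. The outer automorphism interchanges them, contrary to Lemma 2.1(b).

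Let $L=(3\times M_{10}){:}2$. Then $L/O_3(L)=\mathrm{Aut}(A_6)$, and $\Theta$ is the preimage of two cosets of $A_6$.

- The coset $S_6\setminus A_6$ inverts $O_3(L)$. Its 2-elements are 30 involutions and 90 elements of order 4.
- The coset $M_{10}\setminus A_6$ centralises $O_3(L)$. It consists of 360 elements of order 4 or 8.

So $\Theta$ contains 90 involutions and $270+360=630$ other 2-elements. In $J_3{:}2$, the outer involutions form one class of size 20520, and every other outer class has size at least $|T|/48=1046520$. The average number of 2-elements in $\Theta\cap\Theta^g$ is therefore at most
$$\frac{90^2}{20520}+\frac{630^2}{1046520}<1,$$
a contradiction. ∎

## 4. The eleven groups are totally 2-closed

Let $\mathcal G$ consist of the trivial group and the eleven groups of Theorem B. When we write $G=T\times R$ for $G\in\mathcal G$, we mean that $T$ is a simple factor and $R$ is the product of the others.

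No simple factor of $G$ is a section of another. This follows from their orders and the fact that $J_1$ and $J_3$ are not involved in $\mathbb M$ [10, 18]. Hence $T$ is not a section of $R$.

**Lemma 4.1.** *Let $G=T\times R\in\mathcal G$.*

*(a) Every subgroup $K$ not containing $T$ lies in $M\times R$ for some maximal subgroup $M$ of $T$.*

*(b) Every proper subgroup of $G$ has index at least 266.*

*(c) No irreducible character of $G$ is induced from a proper subgroup.*

*Proof.* If $K$ projected onto $T$, then $K\cap T$ would be normal in $T$, hence trivial. Then $K$ would embed in $R$, making $T$ a section of $R$. This proves (a).

Thus every maximal subgroup of $G$ has the form $M\times R$ for some choice of $T$. This gives (b). It also reduces (c) to showing that $\theta^T$ is reducible whenever $M$ is maximal in $T$ and $\theta\in\mathrm{Irr}(M)$.

In case (a) of Lemma 3.1, the degree of $\theta^T$ is too large. In the other cases, $s\notin M$ and the characters $\theta$ and $\theta^s$ agree on $M\cap M^s$. So $\theta^T$ is reducible by Mackey's criterion. ∎

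This use of Mackey's criterion appears in [11], where the imprimitive irreducible modules of all sporadic groups are determined.

### Cosets that meet all their conjugates

A *prime coset* in a group $G$ is a coset $\Theta=Ht$, where $t\in N_G(H)\setminus H$ and $t^p\in H$ for a prime $p$. Put $K=\langle\Theta\rangle=H\langle t\rangle$. The following properties are immediate.

- $K'\le H$, and $K$ normalises $\Theta$.
- $\Theta$ contains the $p$-part of each of its elements.
- The intersection of $\Theta$ with a subgroup is empty or a prime coset.
- A homomorphic image of $\Theta$ contains 1 or is a prime coset.

Call a prime coset $\Theta$ *intersecting* in $G$ if $\Theta\cap\Theta^g\ne\emptyset$ for all $g\in G$.

**Proposition 4.2.** *No group in $\mathcal G$ has an intersecting coset.*

*Proof.* Let $G=T\times R$ be a counterexample of least order, with $\Theta,H,K,p$ as above. Then $R$ has no intersecting coset.

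The projection of $\Theta$ to $R$ meets all its conjugates, so it contains 1. Thus $\Theta\cap T\ne\emptyset$. If $T\le K$, then $T\le K'\le H$, which is impossible. So $K\le M\times R$ with $M$ maximal in $T$. We apply Lemma 3.1.

In case (a), choose $s$ with $p\nmid|M\cap M^s|$. For each $r\in R$, the set
$$\Theta\cap\Theta^{sr}\subseteq(M\cap M^s)\times R$$
contains a $p$-element. This element lies in $R$, hence in $(\Theta\cap R)\cap(\Theta\cap R)^r$. So $\Theta\cap R$ is intersecting in $R$, a contradiction.

In cases (b) and (c), put $\Theta_0=\Theta\cap(D\times R)$. For $g\in D\times R$ we have $\Theta\cap\Theta^{sg}\subseteq D\times R$. Since $s$ centralises $D\times R$,
$$\Theta_0\cap\Theta_0^{\,g}=\Theta\cap\Theta^{sg}\ne\emptyset .$$
So $\Theta_0$ is intersecting in $D\times R$. In case (c) this contradicts minimality, because $\mathrm{Th}\times R\in\mathcal G$.

In case (b), projecting $\Theta_0$ to $R$ shows that $\Theta\cap D\ne\emptyset$. Let $u\in D$ have order 3.

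Suppose that $\Theta\cap D$ is a single involution $x$. Every element of $\Theta_0$ normalises both $\Theta$ and $D$, so it centralises $x$. Hence $\Theta_0\subseteq\langle x\rangle\times R$, and $\Theta_0\cap\Theta_0^{ur}\subseteq R$ for all $r\in R$. Again $\Theta\cap R$ is intersecting in $R$, a contradiction.

So $\Theta\cap D$ contains two involutions or an element of order 3, and therefore $u\in K$. The same argument applies to $(D^m,s^m)$ for every $m\in M$. Thus $K\ge\langle u^M\rangle=M'$. But then $D\le M'=M''\le H$, contradicting $\Theta\cap D\neq\emptyset$. ∎

### Proof of sufficiency in Theorem B

Let $G=T_1\times\dots\times T_r\in\mathcal G$ act faithfully on $\Omega$, and put $X=G^{(2)}$.

**Step 1: there is a homomorphism $\rho:X\to G$ that is the identity on $G$.**

By Lemma 4.1(a), every $G$-orbit on which $T_i$ acts nontrivially has a block system on which $T_i$ acts faithfully and primitively and the other factors act trivially. Call this a system of *type $i$*. By Lemmas 2.1(a) and 3.2, $X$ acts on such a system $\Sigma$ through a homomorphism $\rho_\Sigma:X\to T_i$ extending the projection $G\to T_i$.

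Suppose that $\rho_\Sigma\ne\rho_{\Sigma'}$ for two systems of type $i$. The image of $(\rho_\Sigma,\rho_{\Sigma'})$ properly contains the diagonal, so it is $T_i\times T_i$. Then $X$, and hence $G$, is transitive on $\Sigma\times\Sigma'$. This makes $T_i$ a product of two block stabilisers, contrary to (F1).

So $\rho_i=\rho_\Sigma$ depends only on $i$. Put $\rho=(\rho_1,\dots,\rho_r)$.

Suppose now that $X\neq G$. Choose a minimal normal subgroup $A$ of $X$ inside $\ker\rho$. Every irreducible $G$-submodule $W$ of $\mathbb C\Omega$ is $X$-invariant, and $G$ permutes the homogeneous components of $W|_A$ transitively. By Lemma 4.1(c), there is only one component:
$$W|_A\ \text{ is homogeneous.}\tag{1}$$

**Step 2: $A$ is nonabelian.**

Otherwise, by (1), $A$ acts by scalars on each $W$, so it centralises $G$. Choose $a\in A$ of prime order $p$ and a point $\omega$ moved by $a$. Put $H=G_\omega$ and write $\omega^a=\omega^t$ with $t\in G$. Since $a$ centralises $G$, we have $t\in N_G(H)\setminus H$ and $t^p\in H$.

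For $g\in G$, the elements of $G$ that agree with $a$ at $\omega^g$ form the set $(Ht)^g$. Since $a\in G^{(2)}$, some element of $G$ agrees with $a$ at both $\omega$ and $\omega^g$. So $Ht$ is intersecting, contrary to Proposition 4.2.

**Step 3: the final contradiction.**

Now $A\cong S^k$ with $S$ nonabelian simple. It acts nontrivially on some $W$, and hence faithfully, by minimality. By (1), $A$ has a faithful irreducible module inside $W$. Therefore
$$4^k\le(\dim W)^2\le|G|\le|J_1||J_3||\mathbb M|<2^{224}.$$
So $k<112$, and by Lemma 4.1(b) the group $G$ normalises each factor of $A$. Since $G$ is perfect and $\mathrm{Out}(S)$ is soluble, $G$ induces inner automorphisms on $A$.

If $G$ centralised $A$, then so would $X$, by Lemma 2.1(b), and $A$ would be abelian. So some $T=T_i$ does not centralise $A$. For $t\in T$, write
$$t=\varphi(t)\psi(t),\qquad \varphi(t)\in A,\quad \psi(t)\in C_X(A).$$
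Both maps are homomorphisms. They are injective because $\varphi\neq1$ and $\rho(\psi(t))=t$. Thus $Y=\varphi(T)\times\psi(T)$ is a copy of $T\times T$ with diagonal $T$.

The kernel of the action of $X$ on the set of $T$-orbits contains $[A,T]\ne1$, so it contains $A$. Hence $Y$ and $T$ have the same orbits. In particular, $\varphi(T)$ fixes every fixed point of $T$.

Let $\omega$ be any other point, and let $P,Q\le T$ be the two projections of $Y_\omega$. From $Y=TY_\omega$ we get $T=QP$. The group $Q=\rho(Y_\omega)$ fixes the block containing $\omega$ in a system of type $i$, so $Q\ne T$. By (F1), $P=T$.

It follows that $Y_\omega\cap\varphi(T)$ is normal in $\varphi(T)$. It is nontrivial because $|Y_\omega|\ge|T|>|Q|$. Hence $\varphi(T)$ fixes $\omega$.

So $\varphi(T)$ fixes every point, a contradiction. Therefore $X=G$. ∎

## 5. There are no other examples

Part (b) of the next lemma is a form of Wielandt's dissection theorem [17, 2]. Part (d) and Lemma 5.2 follow [3]. So does the use of a subgroup of index 2 in a Borel or parabolic subgroup, which is applied there to exceptional groups.

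**Lemma 5.1.** *Let $G$ be totally 2-closed.*

*(a) Every direct factor of $G$ is totally 2-closed.*

*(b) If $G=AB$ and the cores $A_G,B_G$ meet trivially, then $G=A_G\times B_G$.*

*Next let $T$ be any nonabelian simple group and $H<T$. The action of $T$ on the cosets of $H$ is not 2-closed if either of the following holds.*

*(c) Some automorphism of $T$ fixes every double coset $HgH$ and is not conjugation by an element of $H$.*

*(d) $H$ has index 2 in a subgroup $M$, and $M\cap M^g\not\le H$ for all $g\in T$.*

*Proof.* (a) Let $G=A\times B$. On the disjoint union of a faithful $A$-set and a regular $B$-set, $G^{(2)}$ contains $A^{(2)}\times B$.

(b) The group $G$ is faithful on the disjoint union of the two coset spaces and transitive on their product. Its 2-closure therefore contains $G/A_G\times G/B_G$. Hence $|G|\le|A_G||B_G|$.

(c) Let $\alpha$ be the automorphism. The permutation $Hg\mapsto Hg^\alpha$ normalises $T$ and fixes the point $H$ and every $H$-orbit. So it lies in $T^{(2)}$. If it lay in $T$, it would be an element of $H$ inducing $\alpha$.

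(d) Let $t\in M\setminus H$ and $g\in T$. The hypothesis for $g$ and $g^{-1}$ shows that $M\cap M^g$ lies in neither $H$ nor $H^g$. A group is not the union of two proper subgroups, so $Ht$ meets $(Ht)^g$. This means that $tgt^{-1}\in HgH$. Now apply (c). ∎

**Lemma 5.2.** *A totally 2-closed group $G$ with $F(G)=1$ is a direct product of totally 2-closed nonabelian simple groups, none of which is a section of another.*

*Proof.* Let $A$ be a minimal normal subgroup and $P\ne1$ a Sylow subgroup of $A$. Then $G=AN_G(P)$, and $A\not\le N_G(P)$ because $F(G)=1$. By Lemma 5.1(b), $A$ is a direct factor, and hence simple. Lemma 5.1(a) and induction give the decomposition $G=T_1\times\dots\times T_r$.

Suppose that $\varphi$ maps a subgroup $L\le T_2$ onto $T_1$. Then $J=\{\varphi(l)\,l: l\in L\}$ is core-free and $G=J(T_2\times\dots\times T_r)$. This contradicts Lemma 5.1(b). ∎

Since $\mathrm{Th}<\mathbb M$, it remains to exclude every nonabelian simple group $T$ other than our four. Suppose that such a $T$ is totally 2-closed. Then $T$ has no 2-transitive action and, by Lemma 5.1(b), is not a product of two proper subgroups.

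### Alternating groups and groups of Lie type

Alternating groups and groups of Lie rank one have 2-transitive actions. This also covers $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$.

Let $T$ be any other group of Lie type apart from the Tits group, with its standard pair $(B,N)$ and root subgroups $U_\alpha$ [7]. Diagonal and field automorphisms normalise $B$ and $N$ and act trivially on the Weyl group. They therefore fix every double coset $BnB$, so they are inner by Lemma 5.1(c). (For a twisted group, field automorphisms come from the full field over which it is constructed.) Hence $T$ is untwisted over a prime field $\mathbb F_p$, and $B\cap N\cong(\mathbb F_p^\times)^\ell$, where $\ell$ is the rank.

Since $T=BNB$, for a subgroup $M\ge B$ it suffices to check the condition of Lemma 5.1(d) for $g\in N$.

*Suppose that $p$ is odd.* Then $B$ has a subgroup $H$ of index 2 not containing $B\cap N$. Every $B\cap B^n$ with $n\in N$ contains $B\cap N$, so Lemma 5.1(d) gives a contradiction.

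*Suppose that $p=2$.* Let $P=\langle B,U_{-\alpha}\rangle$ for a simple root $\alpha$. For $n\in N$, the group $B^n$ contains $U_\alpha$ or $U_{-\alpha}$. Hence
$$P\cap P^n\ \text{ contains }U_\alpha\text{ or }U_{-\alpha}.\tag{2}$$
Since $P/O_2(P)\cong S_3$, there is a subgroup of index 2 in $P$ containing neither root subgroup. Lemma 5.1(d) applies again.

The Tits group $T$ has index 2 in ${}^2F_4(2)$, which is generated by the conjugates of its simple root subgroups. Choose a simple root $\alpha$ with $U_{\pm\alpha}\not\le T$, and define $P$ in ${}^2F_4(2)$ as above. By (2), no two-point stabiliser on the cosets of $P$ lies in $T$. So $T$ and ${}^2F_4(2)$ have the same orbitals, a contradiction.

### Sporadic groups

There are 22 groups to exclude.

- $M_{11},M_{12},M_{22},M_{23},M_{24}$, HS and $\mathrm{Co}_3$ have 2-transitive actions.

- $J_2$, He, Ru, Suz, $\mathrm{Fi}_{22}$ and $\mathrm{Co}_1$ are products of two proper subgroups [15, Theorem C].

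- McL, $\mathrm{Fi}_{24}'$ and HN have actions of degrees 275, 306936 and 1539000 that extend to $T.2$ and have pairwise distinct subdegrees [8, 12]. So $T.2\le T^{(2)}$.

- O'N, $\mathrm{Co}_2$, $\mathrm{Fi}_{23}$ and $\mathbb B$ have multiplicity-free actions [5] with respective point stabilisers
$$H=L_3(7),\quad U_6(2),\quad O_8^+(3){:}3,\quad 2.{}^2E_6(2).$$
In each case $|N_T(H):H|=2$, so a nontrivial permutation centralises $T$. The commutant of $T$ is commutative, so this permutation commutes with every orbital matrix. It therefore lies in $T^{(2)}\setminus T$.

- Ly and $J_4$ are excluded by Theorem A.

Thus Theorem B will follow once Theorem A is proved.

## 6. Proof of Theorem A

In both cases we verify the hypothesis of Lemma 5.1(d).

### The Lyons group

Let $T=\mathrm{Ly}$ and let $u$ be in class $3A$. Put
$$H=C_T(u)=3.\mathrm{McL},\qquad M=N_T(\langle u\rangle)=3.\mathrm{McL}{:}2.$$
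The subdegrees on the cosets of $M$ are 1, 15400, 534600, 1871100 and 7185024 [12, Lemma 2.19.1]. They are distinct, so all orbitals are self-paired. None is divisible by $|M|_2=2^8$, so all two-point stabilisers have even order.

Suppose that $D=M\cap M^g\le H$, and put $v=u^g$. Then $D$ centralises $u$. By self-pairing it also centralises $v$. Take an involution $i\in D$, so that $u,v\in C_T(i)\cong2.A_{11}$.

The centralisers of $u$ and $v$ in this group are involution centralisers in $3.\mathrm{McL}$, so they involve $A_8$. Hence $u$ and $v$ map to 3-cycles of $A_{11}$.

Any two 3-cycles are inverted by a common element of $A_{11}$. If their supports share at most one point, use a transposition from each support, avoiding any common point. Otherwise use a transposition of two common points, together with one outside both supports.

A preimage of this element inverts $u$ and $v$, since each 3-cycle has a unique preimage of order 3. It therefore lies in $D\setminus H$, a contradiction. ∎

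### The Janko group $J_4$

Let $T=J_4$ act on its class $2A$ of involutions. For $z\in 2A$, put
$$M=C_T(z)=2^{1+12}.3.M_{22}{:}2,\qquad H=M'.$$
Call the elements of $M\setminus H$ *outer for $z$*. Call the orbital of $(z,z')$ *good* if $C_T(z,z')$ contains an element outer for $z$. We must show that every orbital is good.

There are 20 orbitals, listed by Bray, Cai, Cameron, Spiga and Zhang [4, Table 2]. We use their numbering.

| Orbitals | 1 | 2–5 | 6 | 7–13 | 14 | 15, 16 | 17 | 18 | 19 | 20 |
|---|---|---|---|---|---|---|---|---|---|---|
| Order of $zz'$ | 1 | 2 | 3 | 4 | 5 | 6 | 8 | 10 | 11 | 12 |

Orbital 1 is good. Orbitals 2–5 are self-paired, so the relation "$y$ is outer for $z$" is symmetric on $2A$.

We use the following test.

> $(*)$ An involution $y\in M$ is outer for $z$ if $|y^M|>2^{13}$ and $|C_M(y)|$ is divisible by 5 or 7.

Indeed, $y\notin O_2(M)$, so its image in $M_{22}{:}2$ is an involution centralising an element of order 5 or 7. Involution centralisers in $M_{22}$ have order 384.

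**Orbitals 2–5, 7–11 and 13.** Orbital 5 has subdegree 63360 and two-point stabiliser of order $2^{14}\cdot3\cdot7$. By $(*)$, $y$ is outer for $z$ whenever $(z,y)$ lies in orbital 5.

The collapsed adjacency matrices of orbitals $i=2$ and $i=4$ are printed in [4, §2.4]. For $(z,z')$ in orbital $j$, the $(j,k)$ entry counts the elements $y$ with $(z',y)$ in orbital $i$ and $(z,y)$ in orbital $k$. Every such $y$ commutes with $z'$. So orbital $j$ is good if either matrix has a positive $(j,5)$ entry.

- For $i=2$ and $j=2,3,5,7,9,10,13$, these entries are $320,16,35,14,2,2,3$.
- For $i=4$ and $j=4,8,11$, they are $96,8,2$.

**Orbitals 6, 15, 16 and 20.** Here $z$ and $z'$ invert an element $u\in\langle zz'\rangle$ of order 3. There is only one class of such elements in $T$. By [13], the group $N_T(\langle u\rangle)=6.M_{22}{:}2$ centralises some $w\in2A$, and $u$ maps into the centre of $C_T(w)'/O_2(C_T(w))\cong3.M_{22}$.

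Since $z$ inverts $u$, it is outer for $w$. By symmetry $w$ is outer for $z$, and $w\in C_T(z,z')$.

**Orbitals 14, 17, 18 and 19.** Each is determined by the order of $zz'$. It therefore suffices to construct one good pair for each of the orders 5, 8, 10 and 11.

We work in the subgroup $V{:}M_{24}$ of $T$. Here $V\cong2^{11}$, written additively, is the space of even subsets of the 24 points modulo the Golay code. We use two facts from [8] and [13, Proposition 18].

- If $e\in V$ is represented by a 2-subset, then $C_T(e)\le V{:}M_{24}$.
- If $h\in M_{24}$ is a fixed-point-free involution, then $|C_V(h)|=2^6$ and $Vh$ contains exactly 32 elements of $2A$. These therefore form one $V$-class.

Let $h$ be such an involution, let $z\in Vh$ be in $2A$, and let $e$ be a 2-cycle of $h$, regarded as an element of $V$. The group $C_{M_{24}}(h)$ has order 7680 and permutes the twelve 2-cycles transitively. By the Frattini argument,
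$$|C_T(z,e)|=2^6\cdot640=2^{13}\cdot5.$$
So $|e^M|=532224$, and $e$ is outer for $z$ by $(*)$.

Now suppose that $h,h'$ are fixed-point-free involutions whose product has order $n$ and fixes a point $\alpha$. Then $\{\alpha,\alpha^h\}$ is a 2-cycle of both. Hence *every* pair of $2A$-involutions $z\in Vh$, $z'\in Vh'$ is good.

The order of $zz'$ is $n$ or $2n$. For $v\in V$ we have $z^v=(v+v^h)z$, and consequently
$$(z^vz')^n=(zz')^n+\sigma(v),\qquad\text{where }\ \sigma(v)=\sum_{g\in\langle h,h'\rangle}v^g .$$
So order $2n$ occurs whenever $\sigma\ne0$. We make three choices of $h,h'$.

*Order 11.* Take two distinct involutions in $11{:}10<M_{24}$. They are fixed-point-free, since elements of order 10 have cycle type $2^2\,10^2$. Their product has order 11 and fixes two points. As $zz'$ never has order 22, it has order 11.

*Orders 10 and 5.* Take a subgroup $L_2(11)<M_{24}$ with two orbits of length 12. Its involutions are fixed-point-free. Choose $h,h'$ in it with product of order 5.

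The four fixed points of $hh'$ form two $\langle h,h'\rangle$-orbits. If $v$ consists of one point from each, then $\sigma(v)$ is this 4-set, which is nonzero in $V$. So there is a good pair $(z,z')$ with product of order 10. Then $(z,z^{z'})$ is also good, and its product has order 5.

*Order 8.* The stabiliser of an octad $O$ acts on the other 16 points as $\mathrm{AGL}_4(2)$. The octads disjoint from $O$ are the affine hyperplanes. The action on $O$ is through $\mathrm{GL}_4(2)\cong A_8$, where transvections have cycle type $2^4$ and the other involutions have type $1^4\,2^2$. Define
$$h:(a,b,c,d)\mapsto(a,\,b+1,\,c+a,\,d),\qquad h':(a,b,c,d)\mapsto(a+1,\,b,\,c,\,d+b).$$

These are involutions whose linear parts are transvections, and they fix none of the 24 points. The square of $hh'$ is translation by $(0,0,1,1)$, so $n=4$. The linear part of $hh'$ is an involution but not a transvection, so $hh'$ fixes a point $\alpha\in O$.

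The $\langle h,h'\rangle$-orbit of the origin is
$$\{0000,\ 0100,\ 1101,\ 1011,\ 0011,\ 0111,\ 1110,\ 1000\}.$$
It is not a subspace, since it omits $1100$, so it is not an octad. The stabiliser of $\alpha$ in $\langle h,h'\rangle$ has even order. Hence, for $v=\{\alpha,0000\}$, the element $\sigma(v)$ is represented by this orbit and is nonzero. So order 8 occurs.

**Orbital 12.** Suppose that it is not good. Then the corresponding $M$-orbit splits into two $H$-orbits, and every outer element interchanges them.

Take $(z,z')$ in orbital 14. The $(14,12)$ entry of the matrix for orbital 2 is 3. So exactly three elements $y$ have $(z,y)$ in orbital 12 and $(z',y)$ in orbital 2. Since orbital 14 is good, an outer element of $C_T(z,z')$ permutes these three elements. They must then be divided equally between the two $H$-orbits, which is impossible.

All 20 orbitals are good. This proves Theorem A, and with it Theorem B. ∎

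**Remark.** The two errors in [3] are at steps justified by Magma computations. The proof of Proposition 4.13 there asserts that a two-point stabiliser $2.S_7$ of Ly lies in $3.\mathrm{McL}$. The proof of Proposition 5.8 asserts that the stabiliser of a pair in orbital 20 of $J_4$ lies in $M'$. The arguments above give an element outside $H$ in each stabiliser. For Ly there is also an independent check: the action on the cosets of $3.\mathrm{McL}$ is multiplicity-free [5], so the argument used for O'N applies to it.
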